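\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Ordering temperature of layered magnets at an arbitrary ratio of interlayer coupling to anisotropy: three-loop renormalization group and $1/N$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $O(N)$ model of a layered magnet with weak interlayer coupling $\alpha$ and weak anisotropy $f$ is studied. The two-loop equations of Irkhin and Katanin for the magnetization and the ordering temperature are extended to three loops. The additive function $\Phi$ in the equation for the ordering temperature, previously calculated only at $f=0$, is obtained in the first order of the $1/N$ expansion for an arbitrary ratio $\alpha/f$. At $\alpha=0$ this expansion diverges. The divergence is removed by matching to the two-dimensional $\phi^4$ model, which yields the closed expressions $\Phi=3\ln N-0.737$ for the Ising transition and $\Phi=4\ln N+0.97$ for the Kosterlitz-Thouless transition. The results are compared with published Monte Carlo data on Heisenberg magnets.
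\end{abstract}

\maketitle

\section{Introduction}

An isotropic two-dimensional (2D) Heisenberg magnet does not order at finite temperatures. The transition point $T_M$ of a layered compound or a magnetic monolayer is therefore set by two weak perturbations, the interlayer coupling $\alpha$ and the anisotropy $f$. Since $T_M$ depends on them logarithmically, the terms which accompany the logarithm matter in practice. An error of unity in such a term changes the coupling extracted from a measured $T_M$ by a factor of $e$.

Irkhin and Katanin \cite{IK} treated this problem by the two-loop renormalization group (RG). They obtained an equation for the (sublattice) magnetization and the relation
\begin{equation}
\frac{4\pi\rho_s}{T_M}=\ln\frac{2\Gamma(T_M)}{\Delta(f_c,\alpha_c)}+2\ln\frac{4\pi\rho_s}{T_M}+\Phi,
\qquad \Delta(f,\alpha)=f+\alpha+\sqrt{f^2+2\alpha f}.
\label{old}
\end{equation}
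Here $\rho_s$ is the spin stiffness, $\Gamma$ is the square of the cutoff momentum, and $f_c,\alpha_c$ are thermally renormalized parameters. The function $\Phi$ depends on the ratio of the two perturbations and is not determined by the RG. Its value $-0.0660$ at $f=0$ was found by the $1/N$ expansion \cite{IK0}. For $f\neq0$ it was left open, and the Ising critical region was regarded as inaccessible to this expansion. The easy-plane analogue of (\ref{old}) also contains an undetermined constant \cite{IKxy}. Later reviews \cite{Rev} retain the form (\ref{old}).

Further information came from simulations of coupled layers \cite{Yasuda} and of weakly anisotropic single layers \cite{Cuccoli}. Yasuda {\it et al.} \cite{Yasuda} found that the interlayer mean-field criterion holds with a universal renormalized coordination number. This was explained by scaling \cite{HM} and studied at large $N$ in Ref.~\cite{PMH}, in both cases for $f=0$. Recently, exponential decay of correlations in the classical isotropic layer has been proved \cite{Decay}, and rigorous results on small anisotropies have been obtained \cite{Small}. These theorems do not reach the additive terms in (\ref{old}). To our knowledge, neither $\Phi$ at $f\neq0$ nor the next RG order has been calculated.

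Both calculations are carried out below. The derivations are those of standard field theory (renormalized perturbation theory, the $1/N$ expansion and matching of effective models), and are not mathematical proofs. To pass through the critical region we borrow an idea from the theory of the dilute Bose gas \cite{Baym,PRS}: the nonperturbative part of the problem is reduced to one pure number of the classical $\phi^4$ model.

Section II introduces the static model and relates it to the spin systems. The three-loop equations are derived in Sect.~III. The function $\Phi$ is calculated in Sect.~IV, and its 2D limit is treated in Sect.~V. Section VI contains the comparison with numerical data. The matching of parameters and the case $f=0$ are considered in the Appendices.

\section{Static model for the spin system}

We start from the Hamiltonian of stacked square lattices
\begin{equation}
H=-J\sum_{\langle ij\rangle_\parallel}\left({\bf S}_i{\bf S}_j+\eta S_i^zS_j^z\right)
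-\frac{\alpha_0J}{2}\sum_{\langle ij\rangle_\perp}{\bf S}_i{\bf S}_j-|J|D\sum_i(S_i^z)^2
\label{H}
\end{equation}
with small $\alpha_0,\eta,D$. In the (renormalized) classical regime the long-wave fluctuations are static \cite{CHN}. They are described by the action
\begin{equation}
{\cal S}=\frac1{4\pi t}\sum_j\int d^2r\left[(\nabla{\bf n}_j)^2+\frac\alpha2({\bf n}_{j+1}-{\bf n}_j)^2+f{\bf n}_{\perp j}^2-2hn_j^{1}\right].
\label{S}
\end{equation}
Here $j$ numbers the layers and ${\bf n}=({\bf n}_\parallel,{\bf n}_\perp)$ is a unit vector with $p$ easy and $N-p$ hard components. The field $h$ acts on the first easy component. For the Heisenberg model $N=3$, and $p=1$ ($p=2$) corresponds to an easy axis (easy plane).

The parameters $t,\alpha,f$ are defined by modified minimal subtraction ($\overline{\rm MS}$) at a scale $\mu$. For $N=3$ they are related to the microscopic ones as follows (see Appendix A).

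(a) For a quantum antiferromagnet with the ground-state spectrum $E^2=c^2[k^2+\alpha_r(1-\cos k_z)+f_r]$ and $t_0=T/2\pi\rho_s$,
\begin{equation}
\mu=T/c,\qquad \frac1t=\frac1{t_0}-\frac34t_0,\qquad \alpha=\alpha_r,\qquad f=f_r .
\label{mAF}
\end{equation}
The magnetization $\bar\sigma$ is measured in units of its ground-state value.

(b) For a classical magnet with $t_0=T/2\pi|J|S^2$,
\begin{equation}
\mu^2=32,\qquad \frac1t=\frac1{t_0}-\frac\pi2-2.40\,t_0,\qquad \frac\alpha t=\frac{\alpha_0}{t_0},\qquad
\frac ft=\frac{|2D+4\eta(1+\pi t_0/2)|}{t_0}.
\label{mcl}
\end{equation}
The errors in (\ref{mAF}) and (\ref{mcl}) are $O(t_0^2)$ in $1/t$, $\ln\alpha$ and $\ln f$.

(c) For a quantum ferromagnet with the spectrum $E=JS[k^2+\alpha(1-\cos k_z)+f]$ one has $\mu^2=T/JS$ and $1/t=2\pi JS^2/T+O(t)$. The $O(t)$ term is not calculated here.

Corrections in powers of $\Delta/\mu^2$ are neglected throughout. All three systems then reduce to the same model (\ref{S}), so that the function $\Phi$ is common to them.

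\section{Three-loop renormalization group analysis}

The parameters $\alpha$ and $f$ have the dimension of a squared momentum and do not affect the ultraviolet renormalization. The flow functions of a single isotropic layer \cite{BZJ,HB} are therefore sufficient. With $l=-\ln\mu$ they read
\begin{equation}
\frac{dt}{dl}=(N-2)\left[t^2+t^3+\frac{N+2}4t^4+O(t^5)\right],
\label{beta}
\end{equation}
\begin{equation}
\frac{d\ln(h/t)}{dl}=-\frac{N-1}2\varsigma,\qquad
\frac{d\ln(\alpha/t)}{dl}=-(N-1)\varsigma,\qquad
\frac{d\ln(f/t)}{dl}=-Nt+O(t^3),
\label{gam}
\end{equation}
where $\varsigma=t+\frac34(N-2)t^3+O(t^4)$. The second equation in (\ref{gam}) holds because ${\bf n}_j{\bf n}_{j+1}$ is a product of fields from different layers. The third one contains the anomalous dimension of the traceless tensor of rank two. Denoting $\epsilon=1/(N-2)$, we obtain
\begin{equation}
dl=-\epsilon\,d\left[\frac1t+\ln t+\frac{t}{4\epsilon}+O(t^2)\right],\qquad
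\varsigma\,dl=\epsilon\,d\left[\ln t-t+\frac{t^2}{4\epsilon}+O(t^3)\right].
\label{int}
\end{equation}

\subsection{Ordering temperature}

Put $L=2\epsilon/t$. According to (\ref{gam}) and (\ref{int}), the quantities
\begin{equation}
\hat\mu^2=\mu^2L^{2\epsilon}e^{-L-t/2},\qquad
\hat\alpha=\alpha L^{-\epsilon}e^{-(N-1)\epsilon t},\qquad
\hat f=fL^{-2\epsilon}e^{-N\epsilon t}
\label{inv}
\end{equation}
are RG invariants up to factors $1+O(t^2)$. The first one is related to the inverse correlation length $M$ of an isotropic layer by the exact formula \cite{HN1}
\begin{equation}
M=\frac{(4/e)^\epsilon}{\Gamma(1+\epsilon)}\,\hat\mu
\label{M}
\end{equation}
(here $\Gamma$ is the gamma function, and $\hat\mu=2^\epsilon\Lambda_{\overline{\rm MS}}$).

The transition point is a relation between the three invariants. They have the same dimension, so this relation can be written as
\begin{equation}
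X\equiv(N-2)\ln\frac{\Delta(\hat f,\hat\alpha)}{2\hat\mu^2}=\Phi(x),\qquad x=\hat\alpha/\hat f,
\label{X}
\end{equation}
where $\Phi$ depends only on $x$, $N$ and $p$. Substituting $\hat\mu$ we find
\begin{equation}
\frac2t=(N-2)\ln\frac{2\mu^2}{\Delta(\hat f,\hat\alpha)}+2\ln L+\Phi(x)-\frac{N-2}2t+O(t^2).
\label{TM}
\end{equation}
For $N=3$ this reduces to (\ref{old}) if the terms of order $t$, including those in $\hat\alpha$ and $\hat f$, are dropped. Note that the argument of $\Phi$ is $x\simeq L^\epsilon\alpha/f$. It differs by a logarithmic factor from the ratio $\alpha/f$ used in Ref.~\cite{IK}.

\subsection{Magnetization}

Consider the case $p=1$. We introduce the notation
\begin{equation}
z=\frac\alpha\Delta,\qquad P_0=\frac1{\sqrt{f^2+2\alpha f}},\qquad \kappa=fP_0=\frac{1-z}{1+z}.
\end{equation}
Let $I_j$ be the propagator $[k^2+\alpha(1-\cos k_z)+f+h]^{-1}$ taken at $r=0$ between layers a distance $j$ apart. The expansion
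\begin{equation}
\ln[f+\alpha(1-\cos k_z)]=\ln\frac\Delta2-2\sum_{n\ge1}\frac{z^n}n\cos nk_z
\label{fourier}
\end{equation}
gives, after subtraction and at $h=0$,
\[
4\pi I_0=\ell\equiv\ln(2\mu^2/\Delta),\qquad 4\pi I_1=z .
\]

In terms of $\phi={\bf n}_\perp/\sqrt{2\pi t}$ the quartic part of the action density is
\[
2\pi t\left[\tfrac18(\nabla\phi_j^2)^2+\tfrac1{16}\alpha(\phi_{j+1}^2-\phi_j^2)^2+\tfrac18h(\phi_j^2)^2\right].
\]
In dimensional regularization each component obeys $\langle(\nabla\phi^a)^2\rangle=\alpha I_1-(f+h+\alpha)I_0$. Averaging the quartic part, we obtain the two-loop free energy (per layer and unit area, in units of $T$)
\begin{equation}
F_2=2\pi t(N-1)\left[\frac{N+1}8hI_0^2-\frac{f+h}2I_0^2-\frac\alpha4(I_0-I_1)^2\right].
\label{F2}
\end{equation}
This is a sum of products of one-loop integrals, with coefficients independent of the dimension. Minimal subtraction thus amounts to replacing each factor by its finite part.

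The magnetization is $\bar\sigma=1-\pi t(N-1)I_0-2\pi t\,\partial F_2/\partial h$. Using $\partial_h\ell=-P_0$, $\partial_hz=-zP_0$ and $\alpha(1-z)P_0=1-\kappa$, we have
\begin{equation}
\bar\sigma=1-\frac{N-1}4t\ell+\frac{(N-1)(3-N)}{32}t^2\ell^2-\frac{N-1}8t^2\left[(1+\kappa)\ell-\frac{2z^2}{1+z}\right]+O(t^3).
\label{pert}
\end{equation}
The logarithmic terms agree with Ref.~\cite{IK}. The last, nonlogarithmic term is the boundary value needed for the three-loop RG.

We now follow the flow down to the scale $\mu_*$ at which $\ell=0$, and mark the parameters at this scale by an asterisk. Put $v=\bar\sigma^{2(N-2)/(N-1)}$ and $\delta=t_*-t$. Equations (\ref{gam}), (\ref{int}) and (\ref{pert}) give
\begin{equation}
v=\frac t{t_*}\exp\left[\delta-\frac{t_*^2-t^2}{4\epsilon}+\frac{t_*^2z_*^2}{2\epsilon(1+z_*)}+O(t_*^3)\right],
\label{v}
\end{equation}
\begin{equation}
\frac1{t_*}+\ln\frac{t_*}t+\frac\delta{4\epsilon}=\frac1t-\frac1{2\epsilon}\ln\frac{2\mu^2}{\Delta(f_*,\alpha_*)}+O(t_*^2).
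\label{run}
\end{equation}
The same equations give $f_*=f_te^\delta$ and $\alpha_*=\alpha_te^\delta$ up to factors $1+O(t_*^2)$, where
\[
f_t=fv^{2\epsilon},\qquad \alpha_t=\alpha v^\epsilon .
\]
Hence $\Delta(f_*,\alpha_*)=e^\delta\Delta(f_t,\alpha_t)$, and $z_*$ may be replaced by $z_t=\alpha_t/\Delta(f_t,\alpha_t)$.

It remains to eliminate $t_*$. With $d=t(1-v)/v$ we find from (\ref{v}) that $\delta=d(1+t/v)+O(t_*^3)$ and, up to $O(t_*^2)$,
\[
\ln\frac{t_*}t=\ln\frac1v+d,\qquad
\frac1{t_*}=\frac vt-(1-v)-\frac d2(1+v)+\frac{d(1+v)}{4\epsilon}-\frac{tz_t^2}{2\epsilon v(1+z_t)} .
\]
Substitution into (\ref{run}) yields the three-loop equation
\begin{align}
v=1-\frac t2\bigg\{&(N-2)\ln\frac{2\mu^2}{\Delta(f_t,\alpha_t)}+2\ln\frac1v-2(1-v)\nonumber\\
&+\frac tv\left[(1-v)^2+\frac{N-2}2v(1-v)-\frac{(N-2)z_t^2}{1+z_t}\right]+O\!\left(\frac{t^2}{v^2}\right)\bigg\}.
\label{mag}
\end{align}
It is valid for $v\gg t$. The first line is the two-loop result, and the second line supplies the term which was only estimated as $O(t/v)$ in Ref.~\cite{IK}. (The preprint version of that paper has the opposite sign at $2(1-v)$. The minus sign is required to reproduce (\ref{pert}).)

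\section{Calculation of the function $\Phi$ within the $1/N$ expansion}

We put $h=0$, rescale all components by $\sqrt{2\pi t}$ and impose the constraint by a multiplier $i\lambda=r+i\lambda'$ with $\langle\lambda'\rangle=0$. The number $p$ is kept fixed as $N\to\infty$. Denote $s=q_\parallel^2$ and $w=\alpha(1-\cos q_z)$. Then $\int_q=(4\pi)^{-1}\int ds\langle\ldots\rangle$, where the brackets now stand for the average over $q_z$. We expand about the propagators
\[
G_\perp=(s+w+f)^{-1},\qquad G_\parallel=(s+w+\nu)^{-1},
\]
where $\nu$ is at most of order $f/N$ and vanishes at the transition.

The propagator of $\lambda'$ is ${\cal D}=2/N\Pi$ with $\Pi(q)=\int_kG_\perp(k)G_\perp(k+q)$. We introduce a Feynman parameter $b$ and integrate over ${\bf k}$ and $k_z$. For $P=4\pi\Pi$ this gives
\begin{equation}
P(s,w)=\int_0^1\frac{db}{\sqrt{f^2+2\alpha f+2y[(f+\alpha)s+\alpha w]+y^2s^2}},\qquad y=b(1-b).
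\label{P}
\end{equation}
In particular, $P(0,0)=P_0$.

To first order in $1/N$, the condition which fixes $\nu$ and the constraint read
\begin{equation}
r+\int_q{\cal D}G_\parallel=\nu,\qquad
\frac1{2\pi t}=(N-p)\int_kG_\perp+p\int_kG_\parallel-N\int_kG_\perp^2(r+\Sigma_\perp),
\label{first}
\end{equation}
where $\Sigma_\perp(k)=\int_q{\cal D}(q)G_\perp(k+q)$. We eliminate $r$ and use the identity $\int_kG_\perp^2(k)G_\perp(k+q)=-\frac12\partial_f\Pi(q)$. With an in-plane cutoff $\Lambda$ and $\Theta=\ln(2\Lambda^2/\Delta)$ we obtain
\begin{equation}
\frac2t=(N-p)\Theta+p\left\langle\ln\frac{\Lambda^2}{w+\nu}\right\rangle-NP_0\nu+\int_0^{\Lambda^2}ds\,\langle R\rangle,
\qquad R=\frac1P\left[\frac{\partial P}{\partial f}+\frac{2P_0}{s+w+\nu}\right].
\label{main}
\end{equation}
In this Section $t,\alpha,f$ refer to the cutoff scale.

Let $\alpha>0$ and $\nu=0$. The integral in (\ref{main}) converges at small $s$. To study large $s$, we use the expansion of the 2D loop with masses $m_1,m_2$ (multiplied by $4\pi$),
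\[
\frac1s\left(1-\frac{m_1^2+m_2^2}s\right)\ln\frac{s^2}{m_1^2m_2^2}+\frac{2(m_1^2+m_2^2)}{s^2}+\ldots
\]
Averaging it over $k_z$ by means of (\ref{fourier}) gives
\[
P=\frac{2\ell_s}s-\frac2{s^2}\left[2(f+\alpha)(\ell_s-1)-\alpha z(1+\cos q_z)\right]+\ldots,\qquad \ell_s=\ln\frac{2s}\Delta .
\]
The terms $\mp2P_0/s$ cancel in the numerator of $R$. Since $\partial_f(\alpha z)=1-(f+\alpha)P_0$, we are left with
\begin{equation}
\langle R\rangle=-\frac2s+\frac{3+\kappa}{s\ell_s}+O(s^{-2}).
\end{equation}
Therefore the limit
\begin{equation}
Q=\lim_{\Lambda\to\infty}\left[\int_0^{\Lambda^2}ds\,\langle R\rangle_{\nu=0}+2\Theta-(3+\kappa)\ln\Theta\right]
\label{Q}
\end{equation}
exists and depends only on $\alpha/f$. Since $\langle\ln w\rangle=\ln(\alpha/2)$, the transition occurs at
\begin{equation}
\frac2t=(N-2)\Theta+(3+\kappa)\ln\Theta+p\ln\frac\Delta\alpha+Q .
\label{crit}
\end{equation}

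To eliminate the cutoff we calculate the mass $M$ of an isotropic layer in the same scheme (cf.~Ref.~\cite{CR}). For $s=4M^2\sinh^2(\theta/2)$ one has $P=\theta/(M^2\sinh\theta)$, so that
\begin{equation}
ds\,\frac{\partial\ln P}{\partial M^2}=-2\left[\tanh\frac\theta2+\frac{\cosh\theta-1}\theta\right]d\theta .
\label{dP}
\end{equation}
The first equation in (\ref{first}) is now replaced by the pole condition at $k^2=-M^2$. After angular averaging, the factor $1/(s+w+\nu)$ in $R$ becomes $[s(s+4M^2)]^{-1/2}$, and this term contributes $2\sinh\theta\,d\theta/\theta$. The sum of the two terms is $2[(1-e^{-\theta})/\theta-\tanh(\theta/2)]d\theta$. Integrating it we obtain
\begin{equation}
\frac2t=(N-2)\ln\frac{\Lambda^2}{M^2}+2\ln\Theta+4\ln2+2\gamma_E,
\label{iso}
\end{equation}
where $\gamma_E$ is Euler's constant. To the order considered $M^2=\Delta/2$ and $L=\Theta$ under the logarithms.

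At momenta of order $\Lambda$, both $P$ and the numerator of $R$ are proportional to $\Theta$, with coefficients independent of the infrared parameters. Another cutoff procedure would thus add the same constant to (\ref{crit}) and (\ref{iso}), up to terms $O(1/\Theta)$.

We subtract these two equations. Since $f\partial_f\ln\Delta=\kappa$ and $\alpha\partial_\alpha\ln\Delta=1-\kappa$, the remaining term $(1+\kappa)\ln\Theta$ converts $f,\alpha$ precisely into the invariants (\ref{inv}):
\begin{equation}
(N-2)\ln\frac{\Delta(\hat f,\hat\alpha)}{2M^2}=p\ln\frac\Delta\alpha+Q-4\ln2-2\gamma_E .
\label{ratio}
\end{equation}
According to (\ref{M}), $(N-2)\ln(M^2/\hat\mu^2)=4\ln2-2+2\gamma_E+O(1/N)$. Thus for any fixed $x>0$ and $N\to\infty$,
\begin{equation}
\Phi(x)=p\ln\frac{1+x+\sqrt{1+2x}}x+Q(x)-2 ,
\label{Phi}
\end{equation}
with $Q$ given by the convergent quadrature (\ref{P}), (\ref{Q}).

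The result (\ref{Phi}) admits two independent checks.

(i) At $f=0$ the integral is reduced in Appendix B to a single one, with the value $\Phi(\infty)=-0.066$. This reproduces the number found in Ref.~\cite{IK0} for the quantum antiferromagnet, where neither the static model nor Eq.~(\ref{M}) was used.

(ii) For $f\ll\alpha$ the momenta $k^2\equiv s+w\ll\alpha$ are three-dimensional. In this region
\[
P=P_0\frac{2\sqrt f}k\arctan\frac k{2\sqrt f},\qquad \partial_fP=-\frac{2P_0}{k^2+4f},\qquad
\int ds\langle\ldots\rangle=\frac2\pi\sqrt{\frac2\alpha}\int k^2dk .
\]
For $f\ll k^2\ll\alpha$ we have $R\simeq8\sqrt f/\pi k^3$, whence
\begin{equation}
\Phi(x)=\Phi(\infty)+\frac8{\pi^2}\sqrt{\frac2x}\,\ln x+O(x^{-1/2}).
\end{equation}
Since $\ln(\Delta/\alpha)\simeq\sqrt{2/x}$, the shift of the transition is proportional to $x^{-1/2}[1-(8/\pi^2N)\ln x]\simeq x^{-1/\varphi}$. Here $\varphi=2-32/\pi^2N$, which is the known crossover exponent of the three-dimensional $O(N)$ model \cite{HA}.

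\section{The two-dimensional limit and matching to the $\phi^4$ model}

Now let $\alpha,\nu\ll f$. Then $P$ is the function of a single layer with the squared mass $\Delta/2\simeq f$, and the first term of $R$ is given by (\ref{dP}). The second term contributes
\[
\frac{2(\cosh\theta+1)}\theta\,\frac s{s+w+\nu}\,d\theta .
\]
The last factor cuts the logarithmic integral at $\theta_0=[(w+\nu)/f]^{1/2}$. The terms with $\cosh\theta$ cancel, and
\[
\int ds\,\langle R\rangle=\left\langle4\int_{\theta_0}^\Theta\frac{d\theta}\theta\right\rangle-2\int_0^\Theta\tanh\frac\theta2\,d\theta
=4\ln\Theta+2\left\langle\ln\frac f{w+\nu}\right\rangle-2\Theta+4\ln2 .
\]
We insert this into (\ref{main}) and eliminate the cutoff as before. For the variable $X$ defined in (\ref{X}) we obtain
\begin{equation}
X=(p+2)\left\langle\ln\frac f{w+\nu}\right\rangle-\frac{N\nu}f+4\ln2-2 .
\label{Xnu}
\end{equation}
At $\nu=0$ this gives $\Phi\simeq(p+2)\ln(2/x)+4\ln2-2$, which diverges as $x\to0$. Thus the $1/N$ expansion alone cannot locate the transition of a single layer.

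The divergence comes from the easy components with momenta $k^2\ll f$. At such momenta the hard components and $\lambda'$ are massive and can be integrated out, which leaves the local action
\begin{equation}
{\cal S}_{\rm eff}=\sum_j\int d^2r\left[\frac12(\nabla\phi_j)^2+\frac\alpha4(\phi_{j+1}-\phi_j)^2+\frac{r_0}2\phi_j^2+u(\phi_j^2)^2\right],
\qquad u=\frac{{\cal D}(0)}8=\frac{\pi f}N,
\label{Seff}
\end{equation}
for the $p$-component field $\phi$. This theory becomes strongly coupled at $k^2\sim u$, which is smaller than its cutoff $\Lambda_0^2\sim f$ by a factor $1/N$.

The omitted vertices are small at this scale. The sextic one is of order $f/N^2$, and the quartic one with two gradients is of order $1/N$. Together with the corrections to $u$, they change the critical value of $r_0/u$ by $O(N^{-1}\ln^2N)$, each logarithm coming from a loop $\langle\phi^2\rangle\sim\ln N$.

The only ultraviolet divergence of the model (\ref{Seff}) is the one-loop mass shift. A first-order calculation is therefore sufficient to fix $r_0$ with an error $o(u)$. In the effective model the first-order condition for $\nu$ is
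\begin{equation}
\nu=r_0+(p+2)\frac u\pi\left\langle\ln\frac{\Lambda_0^2}{w+\nu}\right\rangle .
\label{nu}
\end{equation}
Since $N/f=\pi/u$, the dependence on $\nu$ and $w$ cancels between (\ref{Xnu}) and (\ref{nu}), as it must. The matching relation is
\begin{equation}
X=-\frac{\pi r_0}u+(p+2)\ln\frac f{\Lambda_0^2}+4\ln2-2 .
\label{match}
\end{equation}
It contains no infrared parameter and holds in the critical region as well.

By dimensional analysis, the exact critical point of the model (\ref{Seff}) has the form
\begin{equation}
r_0^c=-(p+2)\frac u\pi\ln\left[C_p\!\left(\frac\alpha u\right)\frac{\Lambda_0^2}u\right].
\label{rc}
\end{equation}
For $\alpha\gg u$, Eq.~(\ref{nu}) with $\nu=0$ gives $C_p\simeq2u/\alpha$. From (\ref{match}) and (\ref{rc}) we obtain, for $x\ll1$,
\begin{equation}
\Phi(x)=(p+2)\ln\left[\frac N\pi C_p\!\left(\frac{Nx}\pi\right)\right]+4\ln2-2 .
\label{Phi2D}
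\end{equation}
This joins (\ref{Phi}) in the interval $1/N\ll x\ll1$. A formula valid for all $x$ is thus obtained by adding $(p+2)\ln[(Nx/2\pi)C_p(Nx/\pi)]$ to (\ref{Phi}). The numbers $C_p(0)$ follow from published data.

(i) Easy axis, $p=1$. At $\alpha=0$ the quantity $\nu$ in (\ref{nu}) is the squared normal-ordering mass of the 2D $\phi^4$ model. Its Ising transition lies at $4u/\nu=11.086(9)$ \cite{DT}, i.e., at $u/\nu=g_c=2.7715$. Then $C_1(0)=g_ce^{-\pi/3g_c}$ and
\begin{equation}
\Phi(0)=3\ln\frac{Ng_c}\pi-\frac\pi{g_c}+4\ln2-2=3\ln N-0.737(3).
\label{Ising}
\end{equation}

(ii) Easy plane, $p=2$. The Kosterlitz-Thouless transition of a weakly interacting 2D Bose gas with the mass $m$ and interaction $U$ occurs at the chemical potential \cite{PRS}
\[
\mu_c=\frac{mTU}\pi\ln\frac{\xi_\mu}{mU},\qquad \xi_\mu=13.2(4).
\]
The substitution $\psi=\sqrt{mT}(\phi^1+i\phi^2)$ brings its static action to the form (\ref{Seff}), with $r_0^c=-2m\mu_c$ and $u=m^2UT/2$. The Bose distribution cuts the loop in (\ref{nu}) at $\Lambda_0^2=2mT$. Hence $C_2(0)=\xi_\mu/4$ and
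\begin{equation}
\Phi(0)=4\ln\frac{N\xi_\mu}{4\pi}+4\ln2-2=4\ln N+0.97(12).
\label{KT}
\end{equation}
The errors quoted in (\ref{Ising}) and (\ref{KT}) are those of the input constants. The term $\ln N$ explains why no finite order in $1/N$ could give these results.

\section{Discussion and comparison with numerical data}

For the quantum Heisenberg antiferromagnet, Eqs.~(\ref{mAF}) and (\ref{TM}) give
\begin{align}
\frac{4\pi\rho_s}{T_M}&=\ln\frac{2T_M^2}{c^2\alpha_r}+3\ln\frac{4\pi\rho_s}{T_M}+\Phi(\infty)+\frac{3T_M}{2\pi\rho_s}\qquad(f=0),\label{q3}\\
\frac{4\pi\rho_s}{T_M}&=\ln\frac{T_M^2}{c^2f_r}+4\ln\frac{4\pi\rho_s}{T_M}+\Phi(0)+\frac{2T_M}{\pi\rho_s}\qquad(\alpha=0).\label{q4}
\end{align}
The last terms are new, and they are close to unity at realistic couplings. For $S=1/2$ we use $\rho_s=0.1808|J|$, $c=1.659|J|$ and the staggered moment $M_s=0.3074$ \cite{JW}. For an interlayer exchange $J'$ we then have $\alpha_r=2|J'|M_s^2/\rho_s=1.045J'/J$. The magnon gap $1.27|J|\sqrt{2\eta}$ \cite{ZOH} gives $f_r=1.17|\eta|$.

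The three-loop term can be tested without the $1/N$ expansion, by solving (\ref{q3}) for $\Phi(\infty)$ with the Monte Carlo temperatures of Ref.~\cite{Yasuda}:
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
$J'/J$ & 0.001 & 0.005 & 0.01 & 0.02\\
$T_M/|J|$ & 0.2443 & 0.2963 & 0.3264 & 0.3635\\
$\Phi(\infty)$, two loops & $-1.11$ & $-0.95$ & $-0.86$ & $-0.77$\\
$\Phi(\infty)$, three loops & $-1.76$ & $-1.73$ & $-1.72$ & $-1.73$\\
\hline\hline
\end{tabular}
\end{center}
The two-loop ``constant'' drifts, whereas the three-loop one is stable within $0.04$. The classical data of the same paper, treated with (\ref{mcl}), give values between $-1.3$ and $-1.5$. We attribute the difference to the $O(t^2)$ terms, which are known to be large for the classical lattice model \cite{CEPS}.

Next consider the coordination number $\zeta_2=1/|J'|\chi_s(T_M)$, where $\chi_s$ is the staggered susceptibility of one layer. In our notation $\zeta_2=2/\alpha G(0)$, with $G$ the propagator of the rescaled field. The difference of the self-energies at $k=0$ and at the pole gives \cite{CR}
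\[
N\ln\frac1{M^2G(0)}=\int_0^\Theta\frac{2\sinh\theta\,d\theta}\theta\left[\frac{2\sinh\theta}{2\cosh\theta-1}-1\right]=\ln\Theta+\gamma_E-3c_1,
\]
where $c_1=\ln[\Gamma(\frac13)\Gamma(\frac76)/\Gamma(\frac23)\Gamma(\frac56)]=0.4861$. Combining this with (\ref{ratio}), we have
\begin{equation}
\zeta_2=1+\frac{3\gamma_E+4\ln2-2-3c_1-\Phi(\infty)}N=1+\frac{1.11}N .
\end{equation}
At $N=3$ this is $1.37$. The simulations give $1.30$ \cite{Yasuda}, and the $N=\infty$ value is $1$ \cite{PMH}.

For $N=3$ the amplitude $G(0)\simeq\pi^2t/2M^2$ was obtained in Ref.~\cite{BN} from a scaling hypothesis. With this amplitude and $\zeta_2=1.37$ we get $\Phi(\infty)=\ln(16/e^2\pi^2\zeta_2)=-1.83$, close to the last row of the table.

To apply (\ref{Ising}) and (\ref{KT}) at $N=3$ one needs a prescription. Following Refs.~\cite{IK,IK0}, we replace $N$ by $N-2$. We also take the first-order result for the ratio to the physical mass, as in (\ref{ratio}), and then use the exact formula (\ref{M}). At $N=3$ this lowers $\Phi$ by $2\gamma_E$, so that
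\[
\Phi(\infty)=-1.22,\qquad \Phi(0)=-1.89\ \ (\text{easy axis}),\qquad \Phi(0)=-0.18\ \ (\text{easy plane}).
\]
The resulting values of $T_M/|J|$ for $S=1/2$ are listed below. In the two-loop column $\Phi=-0.066$ for coupled layers, and the previously unknown $\Phi(0)$ is set to zero.
\begin{center}
\begin{tabular}{lccc}
\hline\hline
 & two loops & Eqs.~(\ref{q3}), (\ref{q4}) & Monte Carlo \cite{Yasuda,Cuccoli}\\
$J'/J=0.01$ & 0.288 & 0.304 & 0.326\\
$J'/J=0.001$ & 0.217 & 0.230 & 0.244\\
easy axis, $\eta=0.01$ & 0.237 & 0.271 & 0.28\\
easy axis, $\eta=0.001$ & 0.183 & 0.206 & 0.22\\
easy plane, $|\eta|=0.02$ & 0.261 & 0.238 & 0.23\\
easy plane, $|\eta|=0.001$ & 0.183 & 0.176 & 0.175\\
\hline\hline
\end{tabular}
\end{center}
With no continuous parameter fitted, the largest deviation falls from about 17\% to about 7\%. The splitting between the Ising and Kosterlitz-Thouless temperatures at equal $|\eta|$, on which (\ref{old}) gives no information, has the correct sign and about two thirds of the observed size.

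The limitations of these results are as follows. Equations (\ref{TM}) and (\ref{mag}) hold for any $N>2$, but the values of $\Phi$ are controlled only at large $N$. The continuation to $N=3$ is not unique: retaining $N$ under the logarithm would shift $\Phi(0)$ by $(p+2)\ln3$. The last table therefore tests the prescription and is not an error bound. In the window $x\sim1/N$ the problem has been reduced to the function $C_p$ of the layered $\phi^4$ model, of which only the two limits are given here.

In summary, the magnetization and the ordering temperature of a layered magnet have been obtained to one further RG order. At large $N$ the additive function in the ordering temperature has been found for every fixed ratio of interlayer coupling to anisotropy, including the purely two-dimensional case.

\section*{Appendix A. Parameters of the static model for quantum and classical magnets}

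{\it Quantum antiferromagnet.} In dimensional regularization the derivation of (\ref{F2}) remains valid when the loops include Matsubara sums. With $m^2=f+h+w$, the loop $I_0$ becomes
\[
-\frac1{2\pi}\left\langle\ln\left(2\sinh\frac{cm}{2T}\right)\right\rangle\simeq\frac1{4\pi}\left\langle\ln\frac{T^2}{c^2m^2}\right\rangle\qquad(T\gg cm),
\]
and $I_1$ is unchanged in this limit. The free energy thus coincides through two loops with the static one for $\mu=T/c$, $t=t_0$, $\alpha=\alpha_r$ and $f=f_r$, without any rescaling of the field.

The next term in $1/t$ follows from the known correlation length \cite{HN2},
\[
M^{-1}=\frac e8\,\frac cT\,t_0e^{1/t_0}\left[1-\frac{t_0}2+O(t_0^2)\right].
\]
Equations (\ref{inv}) and (\ref{M}) give $M^{-1}=(e/8\mu)\,te^{1/t}(1+t/4)$. Comparison of the two expressions yields (\ref{mAF}).

{\it Classical magnet.} On the square lattice $4\pi I_0=\ln(64/\Delta)$, so that $\mu^2=32$. The gradient vertex and the measure contribute $2\pi t_0(N-1)(I_0^2-I_e^2-I_0/2)$ to $F_2$. Here $I_e$ is the propagator between neighbors in a layer, which obeys
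\[
4(I_0-I_e)=1-Z,\qquad Z=(f+h+\alpha)I_0-\alpha I_1 .
\]
Apart from a constant, the result differs from (\ref{F2}) by $\pi t_0(N-1)Z/4$. This is just the change of the one-loop free energy when $t,\alpha,f,h$ are all multiplied by $1+\pi t_0/2$.

For the exchange anisotropy one has to compare the traceless parts of the bond and site operators. Their one-loop averages are proportional to $1-2\pi Nt_0I_0+\pi t_0/2$ and $1-2\pi Nt_0I_0$ respectively, which gives the factor at $\eta$ in (\ref{mcl}). Finally, the three-loop lattice result $M^{-1}\propto t_0e^{1/t_0}(1-0.575t_0)$ \cite{FT,CEPS} fixes the coefficient $\pi/2+1/4+0.575=2.40$.

{\it Quantum ferromagnet.} To first order in the magnon density, at $\alpha=f=0$, one has $\bar\sigma=1-(t_0/2)\ln(T/JSh)$ with $t_0=T/2\pi JS^2$. The long-wave magnon energy is not renormalized in this order, so the transverse static correlator is $2\pi t_0\bar\sigma/(k^2+h)$. These are the one-loop expressions of the model (\ref{S}) at $N=3$, $\mu^2=T/JS$ and $t=t_0$.

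\section*{Appendix B. The isotropic quasi-two-dimensional case}

Let $f\to0$ and choose the units so that $\alpha=2$. Put $y=\frac14\cos^2\vartheta$ and $V=a_1+a_2y$, where $a_1=4(s+w)$ and $a_2=s^2$. Then $P=2\int_0^{\pi/2}V^{-1/2}d\vartheta$. The term $2P_0/(s+w)$ cancels the end-point divergence of $\partial_fP$ and leaves the Hadamard finite part
\[
PR=-2\,{\rm f.p.}\!\int_0^{\pi/2}\left(\frac2y+s\right)V^{-3/2}d\vartheta .
\]
We integrate the first term by parts and use $\int d(\sin\vartheta\cos\vartheta\,V^{-3/2})=0$. This gives
\[
{\rm f.p.}\!\int\frac2yV^{-3/2}d\vartheta=4\int(1-4y)\,\partial_yV^{-3/2}d\vartheta=-\frac{4a_2}{a_1}\int(1-2y)V^{-3/2}d\vartheta .
\]
The remaining integrals are derivatives of $P$ with respect to $a_1$ and $a_2$. By homogeneity,
\[
P=\frac{\Psi(Y)}{\sqrt{s+w}},\qquad Y=\frac{s^2}{16(s+w)},\qquad \Psi(Y)=\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{1+Y\cos^2\vartheta}},
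\]
and we obtain
\[
R=-\frac{sw}{4(s+w)^2}+\frac1{s+w}\left[4-\frac{sw}{2(s+w)}\right]\frac{d\ln\Psi}{d\ln Y}.
\]

Since $\langle w\rangle=\langle w\ln w\rangle=2$, the first term integrates to $1-\Theta/2$. In the second term we pass from $s$ to $Y$ at fixed $w$, using $s=8Y(1+\rho)$ with $\rho=\sqrt{1+w/4Y}$. It becomes $\int W\,d\ln\Psi$, where
\[
W=\left\langle\frac{4(1+Y)}\rho-4Y\right\rangle=\frac8\pi(1+Y)\Psi(1/Y)-4Y,\qquad W(\infty)=3 .
\]
We have $\Psi(0)=\pi/2$, and $\Psi\simeq2\Theta e^{-\Theta/2}$ at the upper limit. Equations (\ref{Q}) and (\ref{Phi}) then give
\begin{equation}
\Phi(\infty)=3\ln\frac4\pi-1+\int_0^\infty\frac{dY}{2Y}\left[1-\frac{E(k)}{K(k)}\right](3-W),\qquad k^2=\frac Y{1+Y}.
\end{equation}
Here $K$ and $E$ are the complete elliptic integrals, and $\Psi=\sqrt{1-k^2}\,K(k)$.

The integrand is smooth in $\ln Y$, so the trapezoidal rule is sufficient. At $Y=4^n$ with $n=-6,\ldots,5$ its values, in units of $10^{-4}$, are
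\[
1.7,\ \ 6.4,\ \ 22.9,\ \ 75.0,\ \ 206.4,\ \ 404.4,\ \ 438.5,\ \ 238.7,\ \ 83.0,\ \ 24.0,\ \ 6.5,\ \ 1.7,
\]
and the two tails add $1.2$. The integral equals $0.1510\ln4=0.209$, whence $\Phi(\infty)=-0.066$.

\begin{thebibliography}{99}
\bibitem{IK} V.~Yu.~Irkhin and A.~A.~Katanin, Phys. Rev. B {\bf 57}, 379 (1998); cond-mat/9704220.
\bibitem{IK0} V.~Yu.~Irkhin and A.~A.~Katanin, Phys. Rev. B {\bf 55}, 12318 (1997).
\bibitem{IKxy} V.~Yu.~Irkhin and A.~A.~Katanin, Phys. Rev. B {\bf 60}, 2990 (1999).
\bibitem{Rev} A.~A.~Katanin and V.~Yu.~Irkhin, Phys. Usp. {\bf 50}, 613 (2007); see also arXiv:2102.08130.
\bibitem{Yasuda} C.~Yasuda {\it et al.}, Phys. Rev. Lett. {\bf 94}, 217201 (2005).
\bibitem{Cuccoli} A.~Cuccoli, T.~Roscilde, V.~Tognetti, R.~Vaia, and P.~Verrucchi, Phys. Rev. B {\bf 67}, 104414 (2003).
\bibitem{HM} M.~B.~Hastings and C.~Mudry, Phys. Rev. Lett. {\bf 96}, 027215 (2006).
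\bibitem{PMH} A.~Praz, C.~Mudry, and M.~B.~Hastings, Phys. Rev. B {\bf 74}, 184407 (2006).
\bibitem{Decay} OpenAI, {\it Exponential decay in two-dimensional classical $O(n)$ models}, preprint (2026); J.~Ding, F.~Huang, and P.~Yang, arXiv:2611.04908.
\bibitem{Small} C.~Garban and N.~de~Montgolfier, arXiv:2610.16824; Y.~R.~Pei, arXiv:2611.01532.
\bibitem{Baym} G.~Baym, J.-P.~Blaizot, M.~Holzmann, F.~Lalo\"e, and D.~Vautherin, Phys. Rev. Lett. {\bf 83}, 1703 (1999).
\bibitem{PRS} N.~Prokof'ev, O.~Ruebenacker, and B.~Svistunov, Phys. Rev. Lett. {\bf 87}, 270402 (2001).
\bibitem{CHN} S.~Chakravarty, B.~I.~Halperin, and D.~R.~Nelson, Phys. Rev. B {\bf 39}, 2344 (1989).
\bibitem{BZJ} E.~Br\'ezin and J.~Zinn-Justin, Phys. Rev. B {\bf 14}, 3110 (1976); E.~Br\'ezin, J.~Zinn-Justin, and J.~C.~Le~Guillou, Phys. Rev. D {\bf 14}, 2615 (1976).
\bibitem{HB} S.~Hikami and E.~Br\'ezin, J. Phys. A {\bf 11}, 1141 (1978).
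\bibitem{HN1} P.~Hasenfratz and F.~Niedermayer, Phys. Lett. B {\bf 245}, 529 (1990).
\bibitem{CR} P.~Biscari, M.~Campostrini, and P.~Rossi, Phys. Lett. B {\bf 242}, 225 (1990); M.~Campostrini and P.~Rossi, Riv. Nuovo Cimento {\bf 16}, No.~6, 1 (1993).
\bibitem{HA} S.~Hikami and R.~Abe, Prog. Theor. Phys. {\bf 52}, 369 (1974).
\bibitem{DT} C.~Delcamp and A.~Tilloy, Phys. Rev. Research {\bf 2}, 033278 (2020).
\bibitem{JW} F.-J.~Jiang and U.-J.~Wiese, Phys. Rev. B {\bf 83}, 155120 (2011).
\bibitem{ZOH} W.~Zheng, J.~Oitmaa, and C.~J.~Hamer, Phys. Rev. B {\bf 43}, 8321 (1991).
\bibitem{CEPS} S.~Caracciolo, R.~G.~Edwards, A.~Pelissetto, and A.~D.~Sokal, Phys. Rev. Lett. {\bf 75}, 1891 (1995).
\bibitem{BN} J.~Balog and M.~Niedermaier, Nucl. Phys. B {\bf 500}, 421 (1997).
\bibitem{HN2} P.~Hasenfratz and F.~Niedermayer, Phys. Lett. B {\bf 268}, 231 (1991).
\bibitem{FT} M.~Falcioni and A.~Treves, Nucl. Phys. B {\bf 265}, 671 (1986).
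\end{thebibliography}

\end{document}
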